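\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theo]{Example}

\newcommand{\id}{\mathrm{id}}
\newcommand{\fs}{\mathfrak{S}}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NW}{\mathrm{nw}}
\newcommand{\NE}{\mathrm{ne}}
\newcommand{\SW}{\mathrm{sw}}
\newcommand{\SE}{\mathrm{se}}

\begin{document}

\title{Bruhat intervals as rooks on arbitrary boards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sj\"ostrand showed that a lower Bruhat interval $[\id,w]$ of the symmetric
group is the set of rook configurations on a skew Ferrers board exactly when
$w$ avoids four patterns. We solve the same problem for all intervals $[u,w]$
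and all boards. We give a formula for the smallest board covering $[u,w]$, and
we characterise by forbidden configurations when this board covers no other
permutation. The criterion can be tested in polynomial time. For lower
intervals it reduces to the four patterns, but in general configurations of
unbounded size are needed.
\end{abstract}

\maketitle

\section{Introduction}
Membership of a permutation in a Bruhat interval is decided by counting its
entries in rectangles. For some intervals no counting is needed, and it is
enough to check that each entry lies in an allowed position. Such an interval
is the set of non-taking rook configurations on a board, and we call it a
\emph{rook interval}. Its size is a permanent, its Poincar\'e polynomial is a
$q$-rook number, and its elements are the vertices of a face of the Birkhoff
polytope. This suggests three questions.
\begin{enumerate}
\item What is the smallest board that covers a given interval $[u,w]$?
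\item Which intervals are rook intervals?
\item Which boards arise from rook intervals?
\end{enumerate}

Lower intervals are well understood. Ding~\cite{ding} treated Ferrers boards.
Sj\"ostrand~\cite{sjostrand} proved that $[\id,w]$ is the set of rook
configurations on the right hull $H_R(w)$, a skew Ferrers board, if and only if
$w$ avoids 4231, 35142, 42513 and 351624. These permutations index the Schubert
varieties defined by inclusions of Gasharov and Reiner~\cite{GR}. They were
later connected to inversion arrangements by Hultman, Linusson, Shareshian and
Sj\"ostrand~\cite{HLSS}, to distances in the Bruhat graph by
Hultman~\cite{hultman}, and to matrices over finite fields by Lewis and
Morales~\cite{LM}. Woo~\cite{woo} found an analogue for lower intervals in
type~B, and Brualdi, Dahl and Fritscher~\cite{BDF} studied related faces of the
Birkhoff polytope. Chepuri and Sherman-Bennett~\cite{CS} call the board of
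question~(1) the graph of the interval, and describe it for upper intervals.

For general intervals, the best result we know of is the sufficient condition
in~\cite{sjostrand}: if $w$ and the reverse of $u$ avoid the four patterns, then
$[u,w]$ is a rook interval. This condition is far from necessary, and the
boards that occur need not be intersections of skew Ferrers boards.

In this paper we answer all three questions, with no assumption on $u$, $w$ or
the shape of the board. Section~\ref{sec:boards} contains the definitions and
Section~\ref{sec:results} the results. We find the smallest covering board in
Section~\ref{sec:hull} and prove the characterisation in
Section~\ref{sec:regular}. In Section~\ref{sec:moves} we recover Sj\"ostrand's
theorem and show that our list of forbidden configurations cannot be cut down
to a finite one. Section~\ref{sec:open} lists some open problems.

\section{Boards and rank functions}\label{sec:boards}
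A \emph{board} is a set $A\subseteq[n]^2$ of \emph{cells}. The cell $(i,j)$ lies
in row $i$ and column $j$, with $(1,1)$ in the north-west. We identify
$v\in\fs_n$ with its set of \emph{rooks} $(i,v(i))$ and with its zero-one
matrix, and we put $\fs(A)=\{v\in\fs_n: v\subseteq A\}$. The board is
\emph{reduced} if each of its cells belongs to some $v\in\fs(A)$. Any board can
be made reduced without changing $\fs(A)$.

The corners of the cells are called \emph{points}. They are written $\pt{i,j}$
with $0\le i,j\le n$, so that $\pt{i,j}$ is the south-east corner of the cell
$(i,j)$. The \emph{rank function} of an $n\times n$ matrix $X$ is
$r_X\pt{i,j}=\sum_{a\le i,\,b\le j}X_{a,b}$. We use the standard criterion
\cite[Th.~2.1.5]{BB}:
\[
u\le w\text{ in Bruhat order}\iff r_u\ge r_w\text{ at every point}.
\]
Transposition and rotation by 180 degrees preserve the order. Reflection
left to right reverses it, and so does reflection upside down, which is denoted
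by $\updownarrow$.

All intervals of numbers consist of integers. A \emph{block} is a nonempty set
of cells $R=(a,b]\times(c,e]$. Its corners are the points
\[
R_\NW=\pt{a,c},\quad R_\NE=\pt{a,e},\quad R_\SW=\pt{b,c},\quad R_\SE=\pt{b,e},
\]
and
\begin{equation}\label{eq:block}
\sum_{(i,j)\in R}X_{i,j}=r_X(R_\NW)+r_X(R_\SE)-r_X(R_\NE)-r_X(R_\SW).
\end{equation}
A product of the form $[a,b)\times[c,e)$ will always be a set of points. The
indicator function of a set $T$ is written $\one_T$.

We regard a board $A$ as a bipartite graph whose vertices are the rows and
columns and whose edges are the cells. A \emph{chord} of a cycle is a cell of
$A$, not in the cycle, whose row and column both lie on the cycle. A cycle of
length four, that is, a set $\{a,b\}\times\{c,e\}\subseteq A$ with $a<b$ and
$c<e$, is a \emph{frame}. Its \emph{span} is the set of cells
$[a,b]\times[c,e]$, and it \emph{encloses} the points in $[a,b)\times[c,e)$. We
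call $A$ \emph{regular} if
\begin{itemize}
\item[(R1)] every cycle of length at least six has a chord, and
\item[(R2)] the cells of $A$ in the span of any frame form a product set
$I\times J$.
\end{itemize}
Condition (R1) says that $A$ is chordal bipartite in the sense of Golumbic and
Goss~\cite{GG}. Both conditions are preserved by the symmetries of the square
and by deletion of rows and columns.

If every row of $A$ is an interval, then (R1) holds. Indeed, take the leftmost
column of a cycle and the two rows adjacent to it on the cycle. Of the two
columns in which the cycle leaves these rows, the one further left meets both
rows in cells of $A$. If every column is an interval too, then spans of frames
lie inside $A$ and (R2) holds. In particular, skew Ferrers boards are regular.

\section{Results}\label{sec:results}
Let $u\le w$ in $\fs_n$. A point is \emph{tight} if $r_u$ and $r_w$ agree there.
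A block is \emph{void} if it contains no rook of $w$ and its north-west and
south-east corners are tight. The \emph{hull} $H(u,w)$ is the set of cells that
lie in no void block.

Let $\delta_k$ be the decreasing permutation of size $k$, empty for $k=0$, and
let $\oplus$ denote the block diagonal sum. Let $w\in\fs(A)$ and $k,l\ge0$. A
\emph{raising move} of type $(k,l)$ for $w$ on $A$ is an occurrence of the
pattern $\delta_{k+1}\oplus\delta_{l+1}$ in $w$ such that the pattern
$\delta_k\oplus21\oplus\delta_l$, placed in the same rows and columns, also lies
in $A$. The two cells forming the summand $21$ are its \emph{middle cells}.
Figure~\ref{fig:move} shows an example. A \emph{lowering move} for $u$ on $A$ is
a raising move for $u^\updownarrow$ on $A^\updownarrow$.

\begin{figure}[ht]
\[
\begin{array}{|c|c|c|c|c|}
\hline
 &\circ&\bullet& & \\ \hline
\circ&\bullet& & & \\ \hline
\bullet& & &\circ& \\ \hline
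 & &\circ& &\bullet\\ \hline
 & & &\bullet&\circ\\ \hline
\end{array}
\]
\caption{A raising move of type $(2,1)$. Dots are rooks of $w$, circles are
cells of $A$, and the other cells are arbitrary. The rows and columns need not
be consecutive.}
\label{fig:move}
\end{figure}

If the middle cells are $(a,e)$ and $(b,c)$, with $a<b$ and $c<e$, then moving
the rooks to the new pattern decreases the rank function at $\pt{a,c}$. So a
raising move produces an element of $\fs(A)$ that is not below $w$.

We can now state the main theorem.

\begin{theo}\label{th:main}
For any $u\le w$ in $\fs_n$ the following are equivalent.
\begin{enumerate}
\item $[u,w]=\fs(A)$ for some board $A$.
\item $[u,w]=\fs(H(u,w))$.
\item The board $H(u,w)$ is regular, and on this board $w$ has no raising move
and $u$ has no lowering move.
\end{enumerate}
\end{theo}

It follows from the next two theorems, which answer the first and the third
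question of the introduction.

\begin{theo}\label{th:hull}
Let $u\le w$. There is a $v\in[u,w]$ with $v(i)=j$ if and only if
$(i,j)\in H(u,w)$.
\end{theo}

\begin{theo}\label{th:boards}
Let $A$ be a reduced board and let $u,w\in\fs(A)$. Then $\fs(A)=[u,w]$ if and
only if $A$ is regular, $w$ has no raising move on $A$, and $u$ has no lowering
move on $A$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $H=H(u,w)$. By Theorem~\ref{th:hull}, $H$ is reduced and
$[u,w]\subseteq\fs(H)$. If $[u,w]=\fs(A)$, the same theorem gives $H\subseteq A$,
so $\fs(H)=[u,w]$. Thus (1) and (2) are equivalent. The equivalence of (2) and
(3) is Theorem~\ref{th:boards} for the board $H$.
\end{proof}

\begin{coro}
The Poincar\'e polynomial $\sum_{v\in[u,w]}q^{\ell(v)}$ is coefficientwise at
most the $q$-rook number $\sum_{v\in\fs(H(u,w))}q^{\operatorname{inv}(v)}$.
Equality holds exactly under condition~(3) of Theorem~\ref{th:main}, and this
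can be decided in time polynomial in $n$.
\end{coro}
\begin{proof}
Only the last claim remains to be shown. The hull is found, and (R2) is tested,
by inspecting all blocks. Condition (R1) fails exactly when the ends of some
induced path with three edges remain connected after deleting the two inner
vertices and their other neighbours. Finally, fix the middle cells of a possible
move. This determines the end rooks of its two monotone sequences. The condition
on each sequence involves only consecutive rooks, so its existence is a
reachability problem in a directed graph on the rooks.
\end{proof}

\begin{example}
The hulls of $[1324,2431]$ and $[351426,643251]$ are
\[
\begin{pmatrix}1&1&0&0\\0&0&1&1\\1&1&1&1\\1&1&1&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}
0&0&1&1&1&1\\0&0&1&1&1&1\\1&1&1&1&0&0\\
1&1&1&1&0&0\\1&1&0&0&1&1\\1&1&0&0&1&1
\end{pmatrix}.
\]
The first is a rook interval, although $1324^\updownarrow=4231$. The second is
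not, because its hull has a chordless cycle of length six.

More generally, take any $\pi\in\fs_k$. Let $A\subseteq[2k]^2$ have cells in
columns $2\pi(i)-1$ and $2\pi(i)$ of row $i$ for $i\le k$, and let its last $k$
rows be full. This board is reduced, regular and connected. Let $w$ use the
right cell in each of the first $k$ rows and then decrease. Let $u$ use the left
cell and then increase. The upper middle cell of a raising move lies to the
right of a rook of $w$, hence below row $k$, which is impossible since $w$
decreases there. Likewise $u$ has no lowering move. So $\fs(A)=[u,w]$, and both
endpoints contain the arbitrary pattern $\pi$.
\end{example}

For lower intervals only the four types of raising moves with $k,l\le1$ matter,
and they correspond to Sj\"ostrand's four patterns. In general no finite set of
types is enough.

\begin{theo}\label{th:long}
For every $m\ge2$ there is an interval $[u,w]$ in $\fs_{2m+2}$ that is not a rook
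interval, although its hull is regular, $u$ has no lowering move on it, and
every raising move for $w$ on it involves at least $m+2$ rooks.
\end{theo}

\section{The hull of an interval}\label{sec:hull}
Given $w$, we write $d_v=r_v-r_w$. By~\eqref{eq:block}, every block $R$ satisfies
\begin{equation}\label{eq:d}
\abs{v\cap R}-\abs{w\cap R}=d_v(R_\NW)+d_v(R_\SE)-d_v(R_\NE)-d_v(R_\SW).
\end{equation}

The \emph{north-west shadow} of a cell $x$ is the set of points $R_\NW$, where
$R$ runs over the blocks that have $x$ as their south-east cell and contain no
rook of $w$. The \emph{south-east shadow} is defined by rotating this definition
180 degrees, and the next lemma has a rotated version for it.

\begin{lemma}\label{lm:stair}
Suppose the north-west shadow $\Sigma$ of $x=(a,c)$ contains no point on the
boundary of the square. Then for some $k\ge0$ there are rooks
$(a_0,c_0),\dots,(a_k,c_k)$ of $w$, with $a_0<\dots<a_k=a$ and
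$c=c_0>\dots>c_k$, such that
\[
\Sigma=\bigcup_{s=1}^k\,[a_{s-1},a)\times[c_s,c_{s-1}).
\]
Replacing these rooks by $x$ and the cells $(a_{s-1},c_s)$, $1\le s\le k$, gives
a permutation $v$ with $d_v=\one_\Sigma$.
\end{lemma}
\begin{proof}
Since $\pt{a-1,0}$ and $\pt{0,c-1}$ are not in $\Sigma$, the rooks of $w$ in row
$a$ and in column $c$ lie in $[a]\times[c]$. List from north to south those rooks
in $[a]\times[c]$ that have no other rook of $[a]\times[c]$ to their south-east.
The list starts in column $c$ and ends in row $a$. A point $\pt{i,j}$ with $i<a$
and $j<c$ lies in $\Sigma$ if and only if each $s$ satisfies $a_s\le i$ or
$c_s\le j$. This gives the formula for $\Sigma$.

For $c_s\le j<c_{s-1}$, the replacement changes the set of rows occupied in the
first $j$ columns by adding $a_{s-1}$ and removing $a$. For other $j$ it does not
change this set. Hence $d_v=\one_\Sigma$.
\end{proof}

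Now fix $u\le w$. For a block $R$, put
\begin{align}
\phi(R)&=r_u(R_\NW)+r_u(R_\SE)-r_w(R_\NE)-r_w(R_\SW)\label{eq:phi0}\\
&=\abs{w\cap R}+d_u(R_\NW)+d_u(R_\SE)\label{eq:phi1}\\
&=\abs{u\cap R}+d_u(R_\NE)+d_u(R_\SW).\label{eq:phi2}
\end{align}
The three expressions agree by~\eqref{eq:block}. Thus $\phi(R)\ge0$, with
equality exactly when $R$ is void, and all four corners of a void block are
tight. By~\eqref{eq:block} and~\eqref{eq:phi0} we also have
$\abs{v\cap R}\le\phi(R)$ for every $v\in[u,w]$.

We need an uncrossing inequality, of the kind familiar from submodular
functions.

\begin{lemma}\label{lm:uncross}
If the blocks $R_1=I_1\times J_1$ and $R_2=I_2\times J_2$ have a common cell,
then
\[
\phi\bigl((I_1\cap I_2)\times(J_1\cup J_2)\bigr)
+\phi\bigl((I_1\cup I_2)\times(J_1\cap J_2)\bigr)\le\phi(R_1)+\phi(R_2).
\]
\end{lemma}
\begin{proof}
For $i\le i'$ and $j\le j'$, the rank function of a permutation satisfies
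\[
r\pt{i,j'}+r\pt{i',j}\le r\pt{i,j}+r\pt{i',j'}.
\]
For each of the four kinds of corner, the two new blocks use the same two row
coordinates and the same two column coordinates as $R_1$ and $R_2$. At the
north-west and south-east corners they are paired as on the left side of this
inequality. At the other two corners they are paired as on the right side. Now
use~\eqref{eq:phi0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hull}]
We have seen that a void block contains no rook of any $v\in[u,w]$. Conversely,
let $x=(i,j)\in H(u,w)$, so that
\begin{equation}\label{eq:hyp}
\phi(R)\ge1\quad\text{for every block }R\ni x.
\end{equation}
We find a $v\in[u,w]$ containing $x$ by induction on $\ell(w)-\ell(u)$.

Suppose first that $u$ and $w$ agree in all rows above row $i$. This includes
the case $u=w$. Then $\pt{i-1,j-1}$ is tight. The south-east shadow $\Sigma$ of
$x$ contains no tight point, since such a point would give a void block
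containing $x$. In particular it contains no boundary point.
Lemma~\ref{lm:stair} gives $v\ni x$ with $0\le d_v=\one_\Sigma\le d_u$, so
$v\in[u,w]$.

Otherwise, let $f<i$ be the first row in which $u$ and $w$ differ. Put
$\alpha=u(f)$ and $\beta=w(f)$. Then $\alpha<\beta$, and all points
$\pt{f-1,c}$ are tight. As in the usual proof of the rank criterion, let $g>f$
be minimal with $\alpha<u(g)\le\beta$, and let $u'$ be $u$ with rows $f$ and $g$
exchanged. Then
\[
r_{u'}=r_u-\one_T,\qquad T=[f,g)\times[\alpha,u(g)).
\]
The block $(f-1,g-1]\times(\alpha,\beta]$ contains no rook of $u$. So for
$f\le a<g$ and $\alpha\le c<\beta$, equation~\eqref{eq:d} gives
\begin{equation}\label{eq:top}
d_u\pt{a,c}=d_u\pt{a,\beta}+\bigl|w\cap\bigl((f-1,a]\times(c,\beta]\bigr)\bigr|
\ge1,
\end{equation}
where the inequality comes from the rook $(f,\beta)$. Hence $u<u'\le w$. If
$x\in H(u',w)$, we are done by induction.

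Suppose instead that $x$ lies in a block $R=(a,b]\times(c,e]$ that is void for
the pair $(u',w)$. Then $R$ contains no rook of $w$, and $d_u=\one_T$ at $R_\NW$
and $R_\SE$. We claim that some block $R_1\ni x$ has $\phi(R_1)=1$ and has its
north-west corner in $T$.

If $R_\SE\notin T$, then $\phi(R)=\one_T(R_\NW)$, and $R_1=R$ works
by~\eqref{eq:hyp}. If $R_\SE\in T$, then $d_u\pt{b,e}=1$. By~\eqref{eq:top}, the
point $\pt{b,\beta}$ is then tight, and $(f,\beta)$ is the only rook of $w$ in
$(f-1,b]\times(e,\beta]$. So
\[
R_1=(\max(a,f),b]\times(c,\beta]
\]
contains $x$, contains no rook of $w$, and has a tight south-east corner. At its
north-west corner we have $d_u=\one_T$. For $a\ge f$ we know this already. For
$a<f$ we have $c<u(g)\le\beta$, so at $\pt{f,c}$ both functions are $1$ if
$c\ge\alpha$ and $0$ otherwise. The claim now follows from~\eqref{eq:phi1}
and~\eqref{eq:hyp}.

We have found a block $R_1=(a_1,b_1]\times(c_1,e_1]$ containing $x$ with
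\[
\phi(R_1)=1,\qquad f\le a_1<g,\qquad c_1\ge\alpha.
\]
Reflection left to right exchanges the roles of $u$ and $w$, and it preserves
$\phi$ by~\eqref{eq:phi1} and~\eqref{eq:phi2}. The reflected argument either
finishes the proof by induction or gives a block
$R_2=(a_2,b_2]\times(c_2,e_2]$ containing $x$ with
\[
\phi(R_2)=1,\qquad a_2\ge f,\qquad e_2<\beta.
\]
We show that $R_1$ and $R_2$ cannot both exist. The two new blocks in
Lemma~\ref{lm:uncross} contain $x$, so by~\eqref{eq:hyp} both have $\phi=1$. The
second of them is a block $R_3=(a_3,b_3]\times(c_3,e_3]$ with $f\le a_3<g$ and
$\alpha\le c_3<e_3<\beta$. Extend it northwards to
$R_4=(f-1,b_3]\times(c_3,e_3]$. This adds no rook of $u$, and the new north-east
corner is tight. By~\eqref{eq:phi2} and~\eqref{eq:top},
\[
\phi(R_4)=\phi(R_3)-d_u\pt{a_3,e_3}\le0,
\]
which contradicts~\eqref{eq:hyp}.
\end{proof}

\section{Regular boards and Bruhat intervals}\label{sec:regular}
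In this section we prove Theorem~\ref{th:boards}. Given a board $A$, a point is
\emph{outer} if no frame encloses it. Boundary points are outer. A block is
\emph{free} if it is disjoint from $A$.

\begin{lemma}\label{lm:corners}
If $A$ satisfies (R2), then the corners of every maximal free block are outer.
\end{lemma}
\begin{proof}
Let $R=(a,b]\times(c,e]$ be a maximal free block. By symmetry it suffices to
treat $\pt{a,c}$. Suppose this point is enclosed by a frame with span
$Q=[a',b']\times[c',e']$. Then $a,c\ge1$, and by maximality $A$ has cells $(i,c)$
and $(a,j)$ with $i\in(a,b]$ and $j\in(c,e]$. Both row $\min(i,b')$ and column
$\min(j,e')$ meet $A\cap Q$. By (R2) their common cell is in $A$. But that cell
lies in $R$, a contradiction.
\end{proof}

A \emph{switch} replaces two rooks at opposite corners of a frame by rooks at
the other two corners. It changes the rank function by $\pm\one_T$, where $T$ is
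the set of enclosed points. Part~(b) of the next lemma is due to Dyer, Jerrum
and M\"uller~\cite{DJM}. We include the proof because we also need part~(a).

\begin{lemma}\label{lm:switch}
Let $y,z\in\fs(A)$.
\begin{itemize}
\item[(a)] Suppose the symmetric difference of $y$ and $z$ is a cycle with a
chord $x$. Then some $y'\in\fs(A)$ contains $x$ and shares more than
$\abs{y\cap z}$ rooks with each of $y$ and $z$.
\item[(b)] If $A$ satisfies (R1), then $y$ and $z$ are connected by switches. In
particular $r_y=r_z$ at all outer points.
\end{itemize}
\end{lemma}
\begin{proof}
Label the rows and the columns of the cycle by $1,\dots,m$ so that $y(t)=t$,
$z(t)\equiv t+1\pmod m$ and $x=(s,1)$, where $1<s<m$. Let $y'$ follow $z$ in the
rows labelled $1,\dots,s-1$, contain $x$, and follow $y$ elsewhere. This
proves~(a). In general the symmetric difference is a disjoint union of cycles,
which can be treated one at a time. A cycle of length four is a switch, and a
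longer one has a chord. So (b) follows from (a) by induction on the number of
rows in which $y$ and $z$ differ.
\end{proof}

\begin{prop}\label{pr:convex}
If $A$ is regular and $u\le w$ both lie in $\fs(A)$, then
$[u,w]\subseteq\fs(A)$.
\end{prop}
\begin{proof}
A cell outside $A$ lies in a maximal free block. By the two lemmas the corners
of this block are tight. So it is void, and it contains no rook of any
$v\in[u,w]$.
\end{proof}

The next proposition is the main step. As in Sj\"ostrand's
proof~\cite{sjostrand}, we look at an extremal point where the rank criterion
fails. Here the point is chosen by minimising a sum over all configurations
below $w$.

\begin{prop}\label{pr:max}
If $A$ is regular and $w\in\fs(A)$ has no raising move on $A$, then $z\le w$ for
all $z\in\fs(A)$.
\end{prop}
\begin{proof}
Take a counterexample with $n$ minimal, and let $L=\{y\in\fs(A):y\le w\}$. Every
$y\in\fs(A)$ that shares a rook with $w$ lies in $L$. Indeed, deleting the row
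and column of that rook preserves the hypotheses and does not change the set of
values of $d_y$.

By Lemma~\ref{lm:switch}(b), some $z\in\fs(A)\setminus L$ is obtained from some
$v\in L$ by a switch. Let $\{a,b\}\times\{c,e\}$ be its frame and put
$T=[a,b)\times[c,e)$. Since $z\notin L$, we have $d_z=d_v-\one_T$. Call a point
\emph{bad} if $d_z$ is negative there. The bad points are the points of $T$ where
$d_v=0$, and $d_z=-1$ at each of them. Put
\[
D=\sum_{y\in L}d_y\ge0,
\]
and choose a bad point $p$ with $D(p)$ minimal. Recall that $d_y$ vanishes at
outer points for every $y\in\fs(A)$.

\smallskip
\emph{Step 1: every cell of $A\setminus z$ belongs to some $y\in L$.}
The permutations $z$ and $w$ are disjoint, and $z\cup w$ is a single cycle.
Otherwise $d_z$ would be a sum of functions $d_y$, one for each cycle, where each
$y\in\fs(A)$ shares a rook with $w$, and this would give $d_z\ge0$. So a cell of
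$A\setminus z$ is either a rook of $w$ or a chord of this cycle. By
Lemma~\ref{lm:switch}(a), a chord belongs to a configuration that shares a rook
with $w$, and such a configuration lies in $L$.

\smallskip
\emph{Step 2: moving $p$ to the corners of a frame.}
By (R2), the cells of $A$ in $[a,b]\times[c,e]$ form a set $I\times J$. Choose
consecutive elements $a'<b'$ of $I$ and $c'<e'$ of $J$ such that
$p\in[a',b')\times[c',e')$. Put $p'=\pt{a',c'}$ and $p''=\pt{b'-1,e'-1}$. We
claim that
\begin{equation}\label{eq:slide}
d_y(p')=d_y(p'')\le d_y(p)\qquad\text{for all }y\in L.
\end{equation}
If $b'>a'+1$, then $(a',b'-1]\times(c-1,e]$ is a free block. A maximal free block
containing it has the same rows, so its western corners are points $\pt{a',h}$
and $\pt{b'-1,h}$ with $h<c$. They are outer by Lemma~\ref{lm:corners}. For
$a'\le i<b'$ and $c\le j<e$, equation~\eqref{eq:d} now gives
$d_y\pt{i,j}=d_y\pt{a',j}+d_y\pt{i,h}$. Hence
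\[
d_y\pt{a',j}=d_y\pt{b'-1,j}\le d_y\pt{i,j}.
\]
This also holds, trivially, if $b'=a'+1$. Together with the transposed statement
it proves~\eqref{eq:slide}. Taking $y=v$ shows that $p'$ and $p''$ are bad.
Summing over $L$ shows that they too minimise $D$ among the bad points.

\smallskip
\emph{Step 3: the north-west shadow of $(a',c')$ contains no outer point.}
Otherwise there is a block $R$ without rooks of $w$ such that $R_\SE=p'$ and
$R_\NW$ is outer. Let $p_1$ and $p_2$ be its other two corners. By~\eqref{eq:d},
\begin{equation}\label{eq:split}
d_y(p')=d_y(p_1)+d_y(p_2)+\abs{y\cap R}\qquad\text{for all }y\in\fs(A).
\end{equation}
The points $p_1$ and $p_2$ are not both in $T$, because $T$ is a product set and
$R_\NW\notin T$. Taking $y=z$, we see that exactly one of them, say $p_1$, is bad
and that $z\cap R=\emptyset$. So the cell $(a',c')\in R$ lies in $A\setminus z$,
and by Step~1 it belongs to some $y\in L$. Summing~\eqref{eq:split} over $L$ gives
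$D(p')\ge D(p_1)+1$, which contradicts the minimality of $D(p')$.

The same argument with $p''$ shows that the south-east shadow of $(b',e')$
contains no outer point.

\smallskip
\emph{Step 4: a raising move.}
Apply Lemma~\ref{lm:stair} to the cell $(a',c')$, obtaining rooks
$(a_0,c_0),\dots,(a_k,c_k)$ of $w$. We claim that each cell $(a_{s-1},c_s)$ lies
in $A$. If not, it lies in a maximal free block. This block avoids the rooks
$(a_{s-1},c_{s-1})$ and $(a_s,c_s)$, so its south-east corner lies in
$[a_{s-1},a_s)\times[c_s,c_{s-1})$. That corner is an outer point of the shadow,
contrary to Step~3.

Thus $w$ has an occurrence of $\delta_{k+1}$ with last row $a'$ and last column
$c'$, and $A$ contains $\delta_k$ in its remaining rows and columns. By rotation,
$w$ also has an occurrence of some $\delta_{l+1}$ with first row $b'$ and first
column $e'$, and $A$ contains $\delta_l$ in its remaining rows and columns. Since
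$(a',e')$ and $(b',c')$ lie in $I\times J\subseteq A$, we have found a raising
move, a contradiction.
\end{proof}

It remains to show that regularity is necessary.

\begin{prop}\label{pr:necessary}
If $A$ is reduced and $\fs(A)=[u,w]$, where $u\le w$, then $A$ is regular.
\end{prop}
\begin{proof}
By Theorem~\ref{th:hull} we have $A=H(u,w)$. For a cycle $C$ in $A$, let $X$ be
the matrix with entries alternately $1$ and $-1$ along $C$ and zeros elsewhere,
and put $\omega=r_X$. The average $M$ of all elements of $\fs(A)$ is positive on
$A$. So for small $\varepsilon>0$ the matrix $M+\varepsilon X$ is doubly
stochastic and supported on $A$. By the Birkhoff--von Neumann theorem it is a
convex combination of elements of $\fs(A)=[u,w]$. The rank functions of $M$ and
$M+\varepsilon X$ therefore both equal $r_w$ at tight points, so $\omega$
vanishes there.

Taking $C$ to be a frame, we see that tight points are outer. Conversely, outer
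points are tight, since consecutive elements of a maximal chain in $[u,w]$ differ
by a switch. Hence, for every cycle,
\begin{equation}\label{eq:omega}
\omega=0\quad\text{at all outer points.}
\end{equation}

We first prove (R2). Let $Q$ be the span of a frame and let $x\in Q\setminus A$.
Then $x$ lies in a void block, which is free and has four tight corners. None of
these corners is enclosed by the frame. So the block contains either the whole
row of $x$ within $Q$ or the whole column of $x$ within $Q$. As this holds for
every $x\in Q\setminus A$, the set $A\cap Q$ is a product.

Now we prove (R1). Let $C$ be a cycle of length at least six, and let $(a,c)$ and
$(a,e)$, with $c<e$, be its cells in its top row. Choose the signs so that
$X_{a,c}=1$. Let $b$ be maximal such that $(b,c),(b,e)\in A$ and
\begin{equation}\label{eq:profile}
\bigl(\omega\pt{b,c-1},\omega\pt{b,c},\dots,\omega\pt{b,e-1},\omega\pt{b,e}\bigr)
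=(0,1,\dots,1,0).
\end{equation}
Row $a$ has these properties, so $b\ge a$. By~\eqref{eq:omega}, no point
$\pt{b,j}$ with $c\le j<e$ is outer. By~\eqref{eq:profile}, the cycle has a cell
in column $c$ below row $b$. Let $b'>b$ be the first row in which $A$ meets the
columns $[c,e]$.

Suppose $(b',e)\notin A$. A maximal free block containing $(b,b']\times\{e\}$
then has north-west corner $\pt{b,j}$ for some $j\in[c,e)$, contrary to
Lemma~\ref{lm:corners}. So $(b',e)\in A$, and similarly $(b',c)\in A$.

Next, \eqref{eq:profile} holds with $b'-1$ in place of $b$. Indeed, if $b'>b+1$,
extend $(b,b'-1]\times(c-1,e]$ to a maximal free block. It has the same rows,
$X$ vanishes on it, and $\omega$ vanishes at its western corners.
So~\eqref{eq:block} gives $\omega\pt{b'-1,j}=\omega\pt{b,j}$ for
$c-1\le j\le e$.

If $b'$ were not a row of $C$, then \eqref{eq:profile} would hold for $b'$ as
well, contrary to the maximality of $b$. So $b'$ is a row of $C$. Since $C$ is
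not a frame, at least one of $(b',c)$ and $(b',e)$ is a chord.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:boards}]
If $\fs(A)=[u,w]$, then $A$ is regular by Proposition~\ref{pr:necessary}. There
are no moves, since a move produces an element of $\fs(A)$ outside $[u,w]$.
Conversely, assume the three conditions. Proposition~\ref{pr:max}, applied to
$(A,w)$ and to $(A^\updownarrow,u^\updownarrow)$, gives $u\le z\le w$ for all
$z\in\fs(A)$. Proposition~\ref{pr:convex} gives $[u,w]\subseteq\fs(A)$.
\end{proof}

\section{Lower intervals and long moves}\label{sec:moves}
We first derive the main theorem of~\cite{sjostrand}. The right hull $H_R(w)$
consists of the cells that have a rook of $w$ weakly to the north-east and a rook
of $w$ weakly to the south-west. It is a skew Ferrers board containing $\id$. By
Propositions~\ref{pr:convex} and~\ref{pr:max}, we have $\fs(H_R(w))=[\id,w]$ if
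and only if $w$ has no raising move on $H_R(w)$.

An occurrence of one of the four patterns yields such a move. The replacements
\[
4231\to4321,\quad35142\to15432,\quad42513\to43215,\quad351624\to154326
\]
used in~\cite{sjostrand} are raising moves of types $(0,0)$, $(1,0)$, $(0,1)$ and
$(1,1)$.

For the converse we use the case distinction of Gasharov and Reiner~\cite{GR}.
Take a raising move with middle cells $(a,e)$ and $(b,c)$, where $a<b$. There is
a rook $\nu$ strictly north-east of $(a,e)$ and a rook $\sigma$ strictly
south-west of $(b,c)$. Consider the rooks in row $a$ and in column $c$. If one of
them lies in the rectangle between $\nu$ and $\sigma$, keep that one alone.
Otherwise the first is west of $\sigma$ and the second is north of $\nu$, and we
keep both. Treat the rooks in row $b$ and column $e$ symmetrically. Together with
$\nu$ and $\sigma$, the rooks we have kept form 4231, 35142, 42513 or 351624.

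For general intervals a long move need not imply a short one.

\begin{proof}[Proof of Theorem~\ref{th:long}]
Put $n=2m+2$, $u=\delta_m\oplus12\oplus\delta_m$ and
\[
w=(m+2,\ \ m,m-1,\dots,2,\ \ n,\ \ 1,\ \ n-1,n-2,\dots,m+3,\ \ m+1).
\]
For $m=2$ these are $213465$ and $426153$. Let $A$ be the union of
\[
A_0=\{(i,j)\in[m+2]^2: i+j\ge m+1\}
\]
and its rotation by 180 degrees. Then $u,w\in\fs(A)$, and $u$, $w$ and $A$ are
invariant under this rotation and under transposition. The rows and columns of
$A$ are intervals, so $A$ is regular.

For $1\le i\le m$, the value $d_u\pt{i,j}$ is $1$ if $m+1-i\le j\le m+1$ and $0$
otherwise. Also $d_u\pt{m+1,j}\ge1$ for $0<j<n$. By rotation $d_u\ge0$
everywhere, so $u\le w$. Proposition~\ref{pr:convex} and Theorem~\ref{th:hull}
give $H(u,w)\subseteq A$.

To prove equality, it suffices to show that no void block $R=(a,b]\times(c,e]$
meets $A_0$. A void block has four tight corners and contains no rook of $u$ or
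$w$. In particular it contains no whole row or column, so none of $a,b,c,e$
equals $m+1$. Suppose $R$ meets $A_0$. Then $a,c\le m$, and $a+c\le m$ since
$R_\NW$ is tight. If $a+c<m$, then $R$ contains a cell with coordinate sum $m+1$,
which is a rook of $u$. If $a+c=m$, then $R$ contains a rook of $w$, namely
$(1,m+2)$ if $a=0$, $(m+2,1)$ if $c=0$, and $(a+1,c+1)$ otherwise. Hence
$H(u,w)=A$.

Since $u$ avoids 231 and 312, a lowering move could only exchange the two rooks
of an inversion. Such an exchange always leaves $A$, so there is no lowering
move.

The rooks of $w$ form two decreasing sequences: the left-to-right minima $P$, in
rows $1,\dots,m,m+2$, and the right-to-left maxima $P'$, in the other rows. A
raising move takes its first part from $P$ and its second part from $P'$. Let
$(a,e)$ and $(b,c)$ be its middle cells, with $a<b$ and $c<e$. Then $(a,e)\in A$
forces $a=m+2$ or $e=m+1$, and $(b,c)\in A$ forces $c=m+2$ or $b=m+1$. So either
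$a=c=m+2$ or $b=e=m+1$, and by rotation we may assume the former. The first part
then contains both ends of $P$. It cannot skip a rook of $P$, because for
$i\le m$ the leftmost cell of $A$ in row $i$ lies in the column of the next rook
of $P$. So the move involves all $m+1$ rooks of $P$ and at least one more.

Finally, $P$ together with the rook $(m+3,n-1)$ does form a raising move. By
Theorem~\ref{th:main}, $[u,w]$ is not a rook interval.
\end{proof}

\section{Open problems}\label{sec:open}
Our proofs use rank functions and apply only to the symmetric group. We end with
some questions that they leave open.
\begin{itemize}
\item Which intervals of the hyperoctahedral group are the sets of rotationally
symmetric rook configurations on a board? The same question can be asked for
affine permutations and periodic boards.
\item Suppose that $\fs(y\cup z)\subseteq[u,w]$ for all $y,z\in[u,w]$. Must
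$[u,w]$ be a rook interval?
\item By~\cite{HLSS}, a lower rook interval has as many elements as the inversion
arrangement of $w$ has regions. The same paper asks for arrangements that count
more general intervals. Is there a natural one for every rook interval?
\item How many rook intervals does $\fs_n$ have?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter Groups},
Graduate Texts in Mathematics 231, Springer, 2005.
\bibitem{BDF} R.~A. Brualdi, G.~Dahl and E.~Fritscher, Doubly stochastic matrices
and the Bruhat order, \emph{Czechoslovak Math. J.} 66 (2016), 681--700.
\bibitem{CS} S.~Chepuri and M.~Sherman-Bennett, 1324- and 2143-avoiding
Kazhdan--Lusztig immanants and $k$-positivity, arXiv:2002.07851.
\bibitem{ding} K.~Ding, Rook placements and cellular decomposition of partition
varieties, \emph{Discrete Math.} 170 (1997), 107--151.
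\bibitem{DJM} M.~Dyer, M.~Jerrum and H.~M\"uller, On the switch Markov chain for
perfect matchings, arXiv:1501.07725.
\bibitem{GR} V.~Gasharov and V.~Reiner, Cohomology of smooth Schubert varieties
in partial flag manifolds, \emph{J. London Math. Soc. (2)} 66 (2002), 550--562.
\bibitem{GG} M.~C. Golumbic and C.~F. Goss, Perfect elimination and chordal
bipartite graphs, \emph{J. Graph Theory} 2 (1978), 155--163.
\bibitem{hultman} A.~Hultman, Inversion arrangements and Bruhat intervals,
\emph{J. Combin. Theory Ser. A} 118 (2011), 1897--1906.
\bibitem{HLSS} A.~Hultman, S.~Linusson, J.~Shareshian and J.~Sj\"ostrand, From
Bruhat intervals to intersection lattices and a conjecture of Postnikov,
\emph{J. Combin. Theory Ser. A} 116 (2009), 564--580.
\bibitem{LM} J.~B. Lewis and A.~H. Morales, Combinatorics of diagrams of
permutations, \emph{J. Combin. Theory Ser. A} 137 (2016), 273--306.
\bibitem{sjostrand} J.~Sj\"ostrand, Bruhat intervals as rooks on skew Ferrers
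boards, \emph{J. Combin. Theory Ser. A} 114 (2007), 1182--1198;
arXiv:math/0601615.
\bibitem{woo} A.~Woo, Hultman elements for the hyperoctahedral groups,
arXiv:1710.06490.
\end{thebibliography}

\end{document}
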